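\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The First Painlev\'e Equation]{The Dirichlet Boundary Value Problem
for Meromorphic Solutions of the First Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $y''=6y^2-x$ in the class of meromorphic
solutions. For arbitrary complex end points and boundary values, the solutions
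are classified in terms of the Eisenstein integers. If a pole is prescribed at
both ends, they are the branches of a single analytic function of the end
points, whose monodromy group consists of all finitary permutations. For real
solutions on $x\leq0$ we prove that Boutroux's asymptotic spacing of poles is a
sharp upper bound, describe the poles uniformly in the initial data, and count
the solutions with a given number of poles, apart from a bounded range of
this number.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Every solution of the first Painlev\'e equation,
\begin{equation}\label{p1}
y''=6y^2-x,
\end{equation}
is meromorphic in $\CC$. At a pole $x_0$ it has the expansion
\[
y=\frac1{(x-x_0)^2}+\frac{x_0}{10}(x-x_0)^2+\frac16(x-x_0)^3+c(x-x_0)^4+\ldots
\]
with one free coefficient $c$. Any other pole of the same solution is therefore
a many-valued function $x_1(x_0,c)$. In the memoir \cite{B} where he discovered
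the elliptic asymptotics of the solutions, Boutroux proposed the study of this
function, and of those related to it, as the way to understand the new
transcendents. The inverse function $c(x_0,x_1)$ solves the Dirichlet problem
with infinite boundary values.

\subsection{}
Joshi and Kitaev \cite{JK} solved the Dirichlet problem for real solutions that
have no poles inside a segment $[x_1,x_0]$ of the non-positive semi-axis. For
infinite boundary values they found two, one, or no solutions, according as
$x_1$ is greater than, equal to, or less than a number $X(x_0)$. They also
proved that $x_0-X(x_0)\sim2C|x_0|^{-1/4}$, where $C=2.3247\ldots$ is the
maximum of an elliptic integral. They pointed out that Boutroux's asymptotics
cannot be uniform in the initial data, and they asked about the continuation of
their functions to the complex plane. For the global geometry of the real
operator $y\mapsto y''-6y^2$ with finite boundary values, see \cite{MS}.

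The elliptic asymptotics of an individual solution is well understood
\cite{JKr,K,DJ}. Poles have been related to monodromy data by the WKB method
\cite{M,LLW}. We know of no previous treatment of the Dirichlet problem for
complex solutions, or for real solutions with poles between the end points.
These are the subjects of this paper.

\subsection{}
Here a {\bf solution} is a meromorphic function on $\CC$, so that, in contrast
with \cite{JK}, it does not end at a pole. It is {\bf real} if
$y(\bar x)=\overline{y(x)}$. The boundary value $\infty$ means a pole. We write
$\OO=\ZZ[e^{2\pi i/3}]$ for the ring of Eisenstein integers. The letter $K$
denotes positive constants which may change from line to line.

\subsection{}
In \S~\ref{sect:complex} we classify the solutions of the problem
$y(x_0)=\alpha$, $y(x_1)=\beta$ for all complex $x_0\neq x_1$ and all
$\alpha,\beta\in\CC\cup\{\infty\}$ (Theorem~\ref{Thm:labels}). For
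$\alpha=\beta=\infty$ the solutions, counted with multiplicity, correspond to
the nonzero ideals $(\nu)$ of $\OO$, and
\[
c=\frac{\Gamma(1/3)^{18}}{28\,(2\pi)^6}
\left(\frac{\nu+O(|\nu|^{-2})}{x_1-x_0}\right)^6 .
\]
The count is exact: none of the small solutions is lost. On a short real
segment the two solutions of \cite{JK} have the labels $1$ and $\sqrt{-3}$.

\subsection{}
Our main result is Theorem~\ref{Thm:monodromy} of \S~\ref{sect:monodromy}.
{\it The solutions with poles at $x_0$ and $x_1$ are the branches of one
analytic function $c(x_0,x_1)$, which has only algebraic singularities for
$x_0\neq x_1$. A permutation of the branches is realized by a closed path if and
only if it moves finitely many of them.}

This is a nonlinear counterpart of the irreducibility of the spectrum of the
quartic oscillator, predicted by Bender and Wu \cite{BW} and proved by Eremenko
and Gabrielov \cite{EG}. Our method is different from theirs. The statement is
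false for the Weierstrass equation, because the divisibility of a period in its
lattice is invariant under continuation. We show that if any part of this
invariant survived for Equation~(\ref{p1}), then a certain lattice sum would be
a polynomial in the Weierstrass invariants. That sum turns out to have a pole.

\subsection{}
In \S\S~\ref{sect:spacing} and \ref{sect:real} we return to real solutions. For
$x_1<x_0\leq0$ put
\begin{equation}\label{eq:L}
L(x_0,x_1)=\frac2{5C}\left(|x_1|^{5/4}-|x_0|^{5/4}\right).
\end{equation}
We prove that $L<1$ for any two consecutive poles of any real solution, and that
$L\to1$ along every real solution. Thus the Boutroux spacing is the largest
possible one. This corrects a statement announced without proof in
\cite[\S~1.5]{JK}. We also obtain an asymptotic formula for the poles that is
uniform in the initial data (Theorem~\ref{Thm:uniform}). The use of period
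integrals as slow variables is classical \cite{B,JKr,K}; what we need from it is
this uniformity, together with estimates for two derivatives.

It follows (Theorem~\ref{Thm:real}) that the number of real solutions having
$x_1$ as the $n$th pole to the left of the pole $x_0$ is zero for $n\leq L$, is
two for $n>L+K$, and is always bounded by an absolute constant. If $x_0\leq-R$,
where $R$ is an absolute constant, the trichotomy of \cite{JK} holds for every
$n$. We have not been able to take $R=0$, so for $-R<x_0\leq0$ boundedly many
values of $n$ remain undecided.

\section{Boutroux's Mapping}\label{sect:map}
As in \cite{HRZ}, we include Equation~(\ref{p1}) in the family
\begin{equation}\label{eq:family}
Y''=6Y^2-a-\eps s,\qquad '=d/ds,\qquad a,\eps\in\CC .
\end{equation}
Denote by $Y(s;a,h,\eps)$ the solution with the expansion
\[
Y=\frac1{s^2}+\frac a{10}s^2+\frac\eps6s^3+\frac h{14}s^4+\ldots.
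\]
Then $y(x)=Y(x-x_0;x_0,14c,1)$, while $Y(s;a,h,0)$ is the function $\wp(s)$ with
invariants $g_2=2a$, $g_3=2h$. For $\lambda\neq0$,
\begin{equation}\label{eq:scaling}
Y(s;a,h,\eps)=\lambda^2\,
Y(\lambda s;\lambda^{-4}a,\lambda^{-6}h,\lambda^{-5}\eps),
\end{equation}
so all these functions are meromorphic in $\CC$. We give $a,h,\eps$ the weights
$4,6,5$. If $b$ is a pole, then $Y(b+s)=Y(s;a+\eps b,h_b,\eps)$ for some $h_b$.
We call $(a+\eps b,h_b)$ the {\it data} of this pole.

Define $\tau$ by $(\log\tau)''=-Y$ and $\tau=s+O(s^3)$. It is an entire function
of $s$ with simple zeroes at the poles of $Y$, and
\[
\tau=\sum_{n\geq0}\tau_n(a,h,\eps)s^{n+1},
\]
where $\tau_n$ is a homogeneous polynomial of weight $n$. The Laurent series of
$Y$ converges locally uniformly in the parameters, and continuation along a path
that avoids the poles preserves holomorphic dependence on them (cf.\
\cite[Proposition~3.4]{JK}). By Cauchy's formula, $\tau$ is entire in $\CC^4$.
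Consequently the poles and their data are locally holomorphic in $(a,h,\eps)$.

Put $\Delta=8a^3-108h^2$ and $U=\{(a,h):\Delta\neq0\}$. For $(a,h)\in U$, let
$\omega$ be a period of $\wp$ and $\eta=\eta(\omega)$ the corresponding
increment of the Weierstrass zeta function. Define
\[
Z_\omega=-\oint\sqrt{4v^3-2av-2h}\,dv=\tfrac15(6h\omega-4a\eta),\qquad
\xi_\omega=\omega\,\partial_a+\eta\,\partial_h ,
\]
where the integral is over the cycle belonging to $\omega$. The classical
differentiation formulae \cite{FS} read
\begin{equation}\label{eq:PF}
\partial_hZ_\omega=\omega,\qquad \partial_aZ_\omega=-\eta,\qquad
\partial_h\omega=15Z_\omega/\Delta .
\end{equation}

\begin{definition}
For small $\eps$, let $b_\omega$ be the pole of $Y$ close to $\omega$.
{\it Boutroux's mapping} $B^\eps_\omega$ sends $(a,h)$ to the data of
$b_\omega$.
\end{definition}

\begin{proposition}\label{Prop:step}
We have $B^\eps_{n\omega}=(B^\eps_\omega)^n$ for $n\in\ZZ$. As a formal series
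in $\eps$,
\[
B_\omega^\eps=\exp\big(\eps\xi_\omega+\eps^3\tilde\xi_\omega+\ldots\big),
\]
where the exponent is a vector field containing only odd powers of $\eps$.
\end{proposition}
\begin{proof}
For small $\eps$ both sides of the first equation give the data of the only pole
close to $n\omega$. Since $B_\omega^0$ is the identity, $B_\omega^\eps$ has a
formal logarithm. Equation~(\ref{eq:scaling}) with $\lambda=-1$ gives
$B^{-\eps}_\omega=B^\eps_{-\omega}=(B^\eps_\omega)^{-1}$, so the logarithm is
odd.

To find its first term, consider
\begin{equation}\label{eq:H}
H=\tfrac12Y'^2-2Y^3+(a+\eps s)Y,\qquad H'=\eps Y.
\end{equation}
At a pole $b$ we have $H=-\eps/(s-b)-h_b+O(s-b)$. Hence $h_b-h$ is $\eps$ times
the difference of the constant Laurent coefficients of $\tau'/\tau$ at $b$ and
at $0$. For $b=b_\omega$ this gives $h_b=h+\eps\eta+O(\eps^2)$. The other
component is $a+\eps b_\omega=a+\eps\omega+O(\eps^2)$.
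\end{proof}

\begin{lemma}\label{Lem:lattice}
Every point of $U$ has a neighbourhood, with constants $\delta,K>0$, in which
the following holds. If $r\geq K$ and $|\eps|r^2\leq\delta$, then the poles
$b_\omega$ with $|\omega|\leq2r$ are defined and holomorphic in $(a,h,\eps)$,
\[
|b_\omega-\omega|\leq K|\eps||\omega|^2,\qquad
|B_\omega^\eps(a,h)-(a,h)|\leq K|\eps||\omega|,
\]
and every pole in the disc $|s|\leq r$ is one of them.
\end{lemma}
\begin{proof}
Fix a basis $\omega_1,\omega_2$ of periods, and a disc centred at $0$ that
contains all the period parallelograms adjacent to $0$ in its interior and has
no period on its boundary. For parameters close to the given ones and small
$\eps$, the poles in this disc are the points $b_\omega=\omega+O(\eps)$. The
same description applies around any pole whose data are close to the given
point.

A period $\omega$ is reached from $0$ in $n\leq K|\omega|$ steps
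$\pm\omega_1,\pm\omega_2$. Each step changes the data by $O(\eps)$. So the $j$th
step moves the pole by $\pm\omega_i(a,h)+O(j\eps)$, and the data stay close to
the given point if $\delta$ is small. Summation gives the two estimates.

A pole in $|s|\leq r$ lies in the fixed disc around some $b_\omega$. It is
therefore within $O(\delta)$ of some $b_{\omega'}$, and the local description
around $b_{\omega'}$ shows that it equals $b_{\omega'}$.
\end{proof}

If $a\leq0$ and $h$ are real and not both zero, then $\Delta<0$, and the cubic
has one real root $v_0$. The least positive period is
\begin{equation}\label{eq:T}
T(a,h)=2\int_{v_0}^{+\infty}\frac{dv}{\sqrt{4v^3-2av-2h}} .
\end{equation}
The constant $C$ of \cite[\S~2]{JK} is $\frac12\max_hT(-1,h)$. We put $I=Z_T$.

\begin{lemma}\label{Lem:period}
For fixed $a\leq0$, the function $I$ increases from $-\infty$ to $+\infty$ with
$h$. For $a<0$, the period $T$ has exactly one critical point as a function of
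$h$. It is a nondegenerate maximum, at which $I=0$ and $T=2C|a|^{-1/4}$.
\end{lemma}
\begin{proof}
By (\ref{eq:PF}), $I_h=T>0$ and $T_h=-15I/|\Delta|$. By homogeneity $T$ is of
order $|h|^{-1/6}$ for large $|h|$. The statements follow.
\end{proof}

\section{Boundary Value Problems in the Complex Plane}\label{sect:complex}
Put $\ell=x_1-x_0$ and $Y(s)=\ell^2y(x_0+\ell s)$. The Dirichlet problem for
Equation~(\ref{p1}) becomes the problem
\begin{equation}\label{eq:BVP}
Y(0)=\alpha,\qquad Y(1)=\beta
\end{equation}
for Equation~(\ref{eq:family}), where $a=\ell^4x_0$, $\eps=\ell^5$, and the
boundary values have been multiplied by $\ell^2$. We consider it for all
$(a,\eps)\in\CC^2$.

A solution with $Y(0)=\alpha$ is determined by one datum: $h$ if
$\alpha=\infty$, and $Y'(0)$ otherwise. The {\it multiplicity} of a solution of
(\ref{eq:BVP}) is the order of vanishing of $Y(1)-\beta$ as a function of this
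datum. If $\beta=\infty$ we use $b-1$ instead, where $b$ is the pole near $1$.

Let $\wp_*$ be the Weierstrass function of the lattice $\OO$. Its invariants are
$g_2=0$ and $g_3=2h_*=\Gamma(1/3)^{18}/(2\pi)^6$. Its zeroes are simple and lie
at $\pm\vartheta+\OO$, where $\vartheta=i/\sqrt3$.

\begin{definition}
Define $\mu$ by $h=h_*\mu^6$ if $\alpha=\infty$, and by
$Y'(0)=\wp_*'(\vartheta)\mu^3$ if $\alpha$ is finite. The {\it labels} are the
elements $\nu$ of the following sets:
\[
\begin{array}{c|cc}
&\beta=\infty&\beta\in\CC\\ \hline
\alpha=\infty&\OO\setminus\{0\}&(\vartheta+\OO)\cup(-\vartheta+\OO)\\
\alpha\in\CC&-\vartheta+\OO&\OO\cup(\vartheta+\OO)
\end{array}
\]
Both $\mu$ and $\nu$ are taken modulo sixth roots of unity in the first row, and
modulo cube roots of unity in the second.
\end{definition}

\begin{theorem}\label{Thm:labels}
Let $a$, $\eps$, and those of $\alpha,\beta$ that are finite, range over a ball
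centred at the origin. There are $r_0$ and $K$ with the following properties.\\
\indent $1$. For each label with $|\nu|\geq r_0$, Problem~{\rm(\ref{eq:BVP})}
has exactly one solution with $|\mu-\nu|<1/4$. It is simple, depends
holomorphically on the parameters, and satisfies $|\mu-\nu|\leq K|\nu|^{-2}$.
Every solution with $|\mu|\geq r_0+1$ is one of these.\\
\indent $2$. If $r\geq r_0+1$ and $3r^2-\frac12\in\ZZ$, then no solution has
$|\mu|=r$. The number of solutions with $|\mu|<r$, counted with multiplicity,
equals the number of labels with $|\nu|<r$.
\end{theorem}
\begin{proof}
Let $|\mu|$ be large and put $\tilde Y(s)=\mu^{-2}Y(s/\mu)$. This function
solves Equation~(\ref{eq:family}) with the parameters $a\mu^{-4}$ and
$\eps\mu^{-5}$. The second boundary condition becomes
$\tilde Y(\mu)=\beta\mu^{-2}$.

If $\alpha=\infty$, then $s_*=0$ is a pole of $\tilde Y$ with the data
$(0,h_*)+O(\mu^{-4})$. If $\alpha$ is finite, then
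$\tilde Y(0)=\alpha\mu^{-2}$ and $\tilde Y'(0)=\wp_*'(\vartheta)$, so $\tilde Y$
has a pole $s_*=-\vartheta+O(\mu^{-2})$. The function (\ref{eq:H}) equals
$-h_*+O(\mu^{-6})$ at $0$, and its derivative carries the factor $\mu^{-5}$.
Hence the data of $s_*$ are again $(0,h_*)+O(\mu^{-4})$.

Apply Lemma~\ref{Lem:lattice} at $s_*$ with $r=3|\mu|$. The poles of $\tilde Y$
in $|s|\leq2|\mu|$ are $s_*+\omega+O(\mu^{-3})$, $\omega\in\OO$, and all their
data are $(0,h_*)+O(\mu^{-4})$. Within a bounded distance of each pole,
$\tilde Y$ is therefore an $O(\mu^{-4})$ perturbation of a translate of $\wp_*$.
For finite $\beta$ it follows that $\tilde Y$ takes the value $\beta\mu^{-2}$
precisely at points $s_*+\omega\pm\vartheta+O(\mu^{-2})$, and does so simply.

Since $3\vartheta\in\OO$, in all four cases the boundary condition is
equivalent to
\[
\mu=\nu+\varphi_\nu(\mu)\quad\text{for some label }\nu .
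\]
Here $\varphi_\nu=O(|\nu|^{-2})$ is holomorphic for $|\mu-\nu|<1/4$ and in the
parameters. Rouch\'e's theorem gives the first statement.

All labels satisfy $3|\nu|^2\in\ZZ$, so their distance from the circle $|\mu|=r$
is at least $1/(Kr)$. After increasing $r_0$, we see that no solution lies on
this circle. The number of solutions inside it is thus independent of the
parameters, and we may compute it at the centre of the ball. There the equation
is $Y''=6Y^2$, and the solutions with $\mu\neq0$ are $\mu^2\wp_*(\mu s)$ or
$\mu^2\wp_*(\vartheta+\mu s)$. They satisfy (\ref{eq:BVP}) exactly when $\mu$ is
a label, and they are simple. The value $\mu=0$ gives $Y=s^{-2}$ or $Y=0$, which
solves the problem only when both boundary values are finite. In that case it is
simple, since the linearized equation is $w''=0$.
\end{proof}

\begin{corollary}
Let $x_1<x_0$ be any real numbers. For all sufficiently large $n$ there are
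exactly two real solutions with poles at $x_0$ and $x_1$ and with $n-1$ poles in
$(x_1,x_0)$. Their labels are $n$ and $n\sqrt{-3}$.
\end{corollary}
\begin{proof}
Complex conjugation takes the solution with a large label $\nu$ to the one with
label $\bar\nu$. The self-conjugate ideals of $\OO$ are $(n)$ and
$(n\sqrt{-3})$. For either of them, $n-1$ lattice points lie inside the segment
$[0,\nu]$. The corresponding poles of $Y$ are real by symmetry, and the other
poles avoid $(0,1)$. Only finitely many solutions are left, and they do not
contribute for large $n$.
\end{proof}

\section{The Monodromy of the Function $c(x_0,x_1)$}\label{sect:monodromy}
In this section $\alpha=\beta=\infty$. Put
\[
\Sigma=\{(a,h,\eps):\tau(1;a,h,\eps)=0\},\qquad \pi(a,h,\eps)=(a,\eps).
\]
By homogeneity, $4a\tau_a+6h\tau_h+5\eps\tau_\eps=\tau_s\neq0$ on $\Sigma$.
Hence $\Sigma$ and its section by $\eps=0$ are smooth.

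By Theorem~\ref{Thm:labels}, the part of $\Sigma$ over any ball consists of a
finite branched covering of the ball and of infinitely many unramified sheets.
The branch locus of $\pi$ is therefore an analytic curve, and it does not pass
through the origin. The fibre over the origin is the set $\mathcal I$ of nonzero
ideals of $\OO$. Let $G$ be the monodromy group of $\pi$, acting on
$\mathcal I$. Every loop lies in some ball, so every element of $G$ is
{\it finitary}, i.e., it moves finitely many points.

The section $\eps=0$ consists of the pairs $(a,h)$ for which $1$ is a pole of
$\wp$. Its connected components are the discs $D_n$, $n=1,2,\ldots$, on which
the lattice is $\frac1n(\ZZ+\kappa\ZZ)$. The coordinate in $D_n$ is
$q=e^{2\pi i\kappa}$, $|q|<1$, and
\begin{equation}\label{eq:Dn}
a=\frac{(2\pi n)^4}{24}E_4(q),\qquad h=\frac{(2\pi n)^6}{432}E_6(q),
\end{equation}
where $E_4=1+240q+\ldots$ and $E_6=1-504q-\ldots$ are the Eisenstein series.

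\begin{proposition}\label{Prop:order}
The entire function $\tau$ has finite order in $\CC^4$.
\end{proposition}
\begin{proof}
Each solution $y$ of Equation~(\ref{p1}) has finite order \cite{Sh,St,GLS}. From
$6y=y''/y+x/y$ and the lemma on the logarithmic derivative, its proximity
function is $O(\log r)$. If $\Pi$ is the canonical product over the poles, then
$y+(\log\Pi)''$ is entire with characteristic $O(\log r)$, hence a polynomial.
Thus $\tau(s;a,h,1)$ has finite order in $s$ for each $(a,h)$.

It follows that the closed sets
\[
\{(a,h):|\tau_n(a,h,1)|\leq j^nn^{-n/j}\ \text{for all }n\geq1\},\qquad
j=1,2,\ldots,
\]
cover $\CC^2$. By Baire's theorem one of them contains a polydisc. The
polynomial $\tau_n(a,h,1)$ has degree at most $n$, so by Cauchy's inequalities
its coefficients are bounded by $K^nn^{-n/j}$. By homogeneity these are the
coefficients of $\tau_n(a,h,\eps)$, and the statement follows.
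\end{proof}

For an integer $k>6$ and a period $\omega\neq0$ define
\begin{equation}\label{eq:W}
W(\omega)=\frac{k(k+1)}8\,\frac{(\xi_\omega\omega)^2}{\omega^{k+2}}
-\frac k6\,\frac{\xi_\omega^2\omega}{\omega^{k+1}} .
\end{equation}
The field $\xi_\omega$ is additive in $\omega$. Hence
$W(n\omega)=n^{2-k}W(\omega)$ and $W(\omega)=O(|\omega|^{2-k})$.

\begin{lemma}\label{Lem:pole}
For even $k>6$, the function $\sum_{\omega\neq0}W(\omega)$ is not a polynomial
in $(a,h)$.
\end{lemma}
\begin{proof}
Consider a point $(a,h)\neq0$ with $\Delta=0$. Near it choose a basis
$\omega_1,\kappa\omega_1$ of periods such that $q=e^{2\pi i\kappa}$ vanishes at
this point. Formulae (\ref{eq:Dn}), with $n$ replaced by $1/\omega_1$, show that
$(\omega_1,q)$ are local holomorphic coordinates. The quasi-period
$\eta_1=\eta(\omega_1)$ is holomorphic, and equals $\pi^2/(3\omega_1)$ for $q=0$.

Write $\omega=z\omega_1$, where $z=m+j\kappa$ with $m,j\in\ZZ$. By Legendre's
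relation,
\[
\xi_\omega=z\,\xi_{\omega_1}+j\,\theta,\qquad
\theta=-\frac{2\pi i}{\omega_1}\,\partial_h .
\]
For $q=0$ we have $\xi_{\omega_1}\Delta=24a^2\omega_1-216h\eta_1=0$ and
$\theta\Delta\neq0$. So $\xi_{\omega_1}$ is tangent to the curve $q=0$, and the
value $A$ of $\theta q$ on this curve is nonzero. Consequently
$\xi_{\omega_1}\kappa$ is holomorphic, and
\[
\theta\kappa=\frac A{2\pi i\,q}+O(1),\qquad
\theta^2\kappa=-\frac{A^2}{2\pi i\,q^2}+O(q^{-1}).
\]
Using $\xi_\omega z=j\,\xi_\omega\kappa$, we find
\[
\xi_\omega\omega=j^2\omega_1\,\theta\kappa+Q_2,\qquad
\xi_\omega^2\omega=j^3\omega_1\,\theta^2\kappa+Q_3 .
\]
Here $Q_2$ is a quadratic form in $(z,j)$ with holomorphic coefficients, and
$Q_3$ is a cubic form whose coefficients have at most simple poles at $q=0$, the
coefficient of $z^3$ being holomorphic.

The lattice sum is therefore a combination of the series
$S_l=\sum j^lz^{2-k-l}$, $0\leq l\leq4$, which are holomorphic in $q$. Lipschitz's
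summation formula gives, for $l\geq1$,
\[
S_l=\frac{2(-2\pi i)^{k-2+l}}{(k-3+l)!}\,q+O(q^2).
\]
So only the coefficients with double poles produce unbounded terms, and
\begin{align*}
\omega_1^k\sum_{\omega\neq0}W(\omega)
&=\frac{k(k+1)}8(\theta\kappa)^2S_4-\frac k6(\theta^2\kappa)S_3+O(1)\\
&=\Big(\frac18-\frac16\Big)\frac{2(2\pi i)^kA^2}{(k-1)!\,q}+O(1).
\end{align*}
Thus the sum has a pole on $\Delta=0$.
\end{proof}

\begin{proposition}\label{Prop:connected}
The surface $\Sigma$ is connected. Hence $G$ is transitive.
\end{proposition}
\begin{proof}
Let $\Sigma'$ be a nonempty union of components of $\Sigma$, and put
$S=\{n:D_n\subset\Sigma'\}$. It suffices to prove that $1\in S$. Under the
scaling (\ref{eq:scaling}), $\Sigma'$ sweeps out a union $\mathcal D'$ of
components of the divisor of $\tau/s$ in $\CC^4$.

We use a theorem of Stoll and Lelong \cite{Sto,Le}: a divisor in $\CC^N$
contained in the divisor of an entire function of finite order is itself the
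divisor of such a function. Let $f$ be such a function for $\mathcal D'$, and
let $d$ exceed the orders of $f$ and $\tau$. For $k>d$ put
\[
P_k(a,h,\eps)=\sum_{(b,a,h,\eps)\in\mathcal D'}b^{-k}.
\]
By Hadamard's theorem, $-P_k/k$ is the coefficient of $s^k$ in $\log f$. So
$P_k$ is entire. It is also homogeneous of weight $k$. Therefore {\it $P_k$ is a
polynomial}.

We next justify its termwise expansion in $\eps$. Fix $(a,h)\in U$, and let
$\Lambda_S$ be the set of periods $n\gamma$ with $n\in S$ and $\gamma$ primitive.
There are arbitrarily large $r$ such that the circle $|s|=r$ is at distance at
least $1/(Kr)$ from the lattice. By Lemma~\ref{Lem:lattice}, for
$|\eps|\leq\delta_1r^{-3}$, with $\delta_1$ small and independent of $r$, the
poles inside this circle are the $b_\omega$ with $|\omega|<r$. By continuity in
$\eps$, the pole $b_\omega$ belongs to $\mathcal D'$ if and only if
$\omega\in\Lambda_S$. By Jensen's formula the other poles contribute
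$O(r^{d-k})$ to $P_k$. Denote the coefficient of $\eps^l$ by $[\,\cdot\,]_l$.
Cauchy's inequality gives
\begin{equation}\label{eq:termwise}
[P_k]_l=\sum_{\omega\in\Lambda_S,\ |\omega|<r}[b_\omega^{-k}]_l+O(r^{d-k+3l}).
\end{equation}

Suppose that $S$ is empty. Only the powers $\eps^l$ with $l\leq k/5$ occur in
$P_k$, so (\ref{eq:termwise}) gives $P_k=0$ for all $k>5d/2$. Then $\log f$ is a
polynomial in $s$, and $\mathcal D'$ is empty, which is a contradiction.

Now take an even $k>d+6$. The first component of $B_{n\gamma}^\eps$ is
$a+\eps b_{n\gamma}$, and $\xi_\gamma a=\gamma$. So Proposition~\ref{Prop:step}
gives
\[
b_{n\gamma}=n\gamma+\eps\,\frac{n^2}2\,\xi_\gamma\gamma
+\eps^2\Big(\frac{n^3}6\,\xi_\gamma^2\gamma+n\,\tilde\xi_\gamma a\Big)
+O(\eps^3).
\]
Hence
\[
[b_{n\gamma}^{-k}]_2=n^{2-k}W(\gamma)+n^{-k}\tilde W(\gamma),\qquad
\tilde W(\gamma)=-k\gamma^{-k-1}\tilde\xi_\gamma a .
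\]
By Lemma~\ref{Lem:lattice} and Cauchy's inequality,
$[b_\omega^{-k}]_2=O(|\omega|^{4-k})$. Thus the sums $\mathcal W$ of $W(\gamma)$
and $\tilde{\mathcal W}$ of $\tilde W(\gamma)$ over all primitive $\gamma$
converge absolutely. With $\zeta_S(k)=\sum_{n\in S}n^{-k}$,
Equation~(\ref{eq:termwise}) yields
\[
[P_k]_2=\zeta_S(k-2)\,\mathcal W+\zeta_S(k)\,\tilde{\mathcal W}.
\]
The left side is a polynomial in $(a,h)$. The same reasoning for the whole of
$\Sigma$ shows that $\zeta(k-2)\mathcal W+\zeta(k)\tilde{\mathcal W}$ is a
polynomial, where $\zeta$ is the Riemann zeta function. If $1\notin S$, then
\[
\zeta_S(k-2)/\zeta_S(k)\geq4>\zeta(k-2)/\zeta(k).
\]
So the two combinations are independent, and $\mathcal W$ is a polynomial. Since
$\zeta(k-2)\mathcal W=\sum_{\omega\neq0}W(\omega)$, this contradicts
Lemma~\ref{Lem:pole}.
\end{proof}

\begin{remark}
Equivalently, $\tau/s$ is an irreducible entire function of $(s,a,h,\eps)$. For
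$\eps=0$ it becomes $\sigma(s;g_2,g_3)/s$, whose divisor has infinitely many
components.
\end{remark}

\begin{proposition}\label{Prop:primitive}
The group $G$ is primitive.
\end{proposition}
\begin{proof}
Suppose that $G$ preserves a nontrivial partition of $\mathcal I$ into blocks.
Some element moves a block, and hence all of its points. Since this element is
finitary, the blocks are finite. The partition is carried by continuation to all
unramified fibres of $\pi$.

Take two different points of one block, lying in $D_n$ and $D_{n'}$, where
possibly $n=n'$. They determine a germ $q'(q)$ satisfying
\begin{equation}\label{eq:corr}
n^4E_4(q)=n'^4E_4(q').
\end{equation}
Continue it over $D_n$, outside a discrete set. The points $q$ and $q'$ stay in
the same block, so we obtain finitely many branches $q_1',\ldots,q_m'$.

If $q$ stays in a compact subset of $D_n$, then $a$ stays in a ball and $|\mu|$
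is bounded. As the blocks are finite, Theorem~\ref{Thm:labels} shows that
$|\mu|$ is also bounded at the points $q'_l$. So these stay in a compact subset
of $D_{n'}$. The same holds with $q$ and $q'$ interchanged. Hence $|q'_l|\to1$
as $|q|\to1$.

The elementary symmetric functions $e_l$ of the branches are bounded, so they
are holomorphic in the disc. Moreover $|e_m|\to1$, so $e_m$ is a finite Blaschke
product, and $e_l-e_m\bar e_{m-l}\to0$ as $|q|\to1$. Locally near the circle,
the imaginary parts of
\[
(e_l+e_{m-l})/\sqrt{e_m}\qquad\text{and}\qquad i(e_l-e_{m-l})/\sqrt{e_m}
\]
tend to zero. By reflection all $e_l$ extend across the circle. Therefore, near
all but finitely many points of the circle, the branches are holomorphic and map
the circle into itself. In terms of $\kappa$ we obtain a germ
$\kappa'=\varphi(\kappa)$ at a rational point $\kappa_0=u/v$, in lowest terms,
which is real on the real axis and has $\varphi'(\kappa_0)>0$.

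Regard $E_4$ as a function of $\kappa$, and let $\kappa=\kappa_0+it$, $t\to+0$.
By modularity, $E_4(\kappa)=(v\kappa-u)^{-4}$ up to an exponentially small
error. So (\ref{eq:corr}) shows that the modular invariant
$(\operatorname{Im}\kappa')^2|E_4(\kappa')|$ tends to infinity. The curve
$\varphi(\kappa_0+it)$ stays at a bounded hyperbolic distance from the vertical
geodesic ending at $\varphi(\kappa_0)$. A geodesic with an irrational end point
returns infinitely often to a compact part of the modular surface. Hence
$\varphi(\kappa_0)=u'/v'$ is rational.

Now (\ref{eq:corr}) gives
$n^4(v\kappa-u)^{-4}=n'^4(v'\varphi(\kappa)-u')^{-4}$ up to an exponentially
small error. Both sides are meromorphic at $\kappa_0$, so they are equal, and
$\varphi$ is affine. Letting $\operatorname{Im}\kappa\to+\infty$ in
(\ref{eq:corr}) and comparing two terms, we get $n=n'$ and $q'=q$. This
contradicts the choice of two different points.
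\end{proof}

\begin{theorem}\label{Thm:monodromy}
The solutions of Equation~{\rm(\ref{p1})} with poles at $x_0$ and $x_1$ are
given by the branches of a single analytic function $c(x_0,x_1)$. In the domain
$x_0\neq x_1$ this function has only algebraic singularities. Its monodromy
group is the group of all finitary permutations of the branches.
\end{theorem}
\begin{proof}
By Wielandt's theorem \cite[Theorem~3.3D]{DM}, a primitive group on an infinite
set that contains a nontrivial finitary permutation contains all even finitary
permutations. So this is true of $G$, and we need one odd element.

Take a small loop around $a=-(2C)^4$ in the line $\eps=0$. The non-real critical
points of the functions (\ref{eq:Dn}) with this value of $a$ occur in conjugate
pairs, and together they contribute an even permutation. Near a real point with
$a<0$, the disc $D_n$ is the curve $T(a,h)=1/n$. By Lemma~\ref{Lem:period}, the
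function $a$ has exactly one real critical point on $D_n$ with $a<0$. It is
simple, and its critical value is $-(2Cn)^4$. Thus our loop encloses exactly one
real critical point, and its monodromy is odd.

Finally, $(x_0,x_1)\mapsto(a,\eps)=(\ell^4x_0,\ell^5)$ is a cyclic five-sheeted
covering of the domain $\eps\neq0$. A loop representing an element of $G$ can be
moved off the line $\eps=0$. A small loop around this line near the origin acts
trivially on $\mathcal I$, so we can also make the winding number of $\eps$
divisible by $5$. The loop then lifts to a closed path in the variables
$(x_0,x_1)$. Hence the monodromy group of $c(x_0,x_1)$ is $G$. The statement
about singularities follows from the description of $\pi$ at the beginning of
this section.
\end{proof}

\begin{remark}
In particular, the triples $(x_0,c,x_1)$ form a connected surface. Thus all
poles other than $x_0$ are branches of one function of Boutroux, $x_1(x_0,c)$.
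\end{remark}

\section{Spacing of Real Poles}\label{sect:spacing}
\begin{theorem}\label{Thm:spacing}
If $x_1<x_0\leq0$ are consecutive real poles of a real solution, then
$L(x_0,x_1)<1$.
\end{theorem}
\begin{proof}
Put $a=(x_0+x_1)/2$ and $u(s)=\frac12\big(y(a+s)+y(a-s)\big)$ for
$0\leq s<(x_0-x_1)/2$. By convexity, $u''\geq6u^2-a>0$. Also $u'(0)=0$, and
$u\to+\infty$ at the end of the interval. Multiplying by $u'$ and integrating,
we get $u'^2\geq4u^3-2au-2h$, where $h$ is chosen so that the right side
vanishes at $u(0)$. By (\ref{eq:T}) and Lemma~\ref{Lem:period},
\[
x_0-x_1\leq T(a,h)\leq2C|a|^{-1/4}.
\]
Since $|x|^{1/4}$ is strictly concave,
\[
2C\,L(x_0,x_1)=\int_{x_1}^{x_0}|x|^{1/4}dx<(x_0-x_1)|a|^{1/4}\leq2C.\qedhere
\]
\end{proof}

Let $a\leq0$ and $h$ be real and not both zero, and put $p=-a$. Let $\omega'$ be
the least purely imaginary period in the upper half-plane. The lattice is
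rhombic, so Legendre's relation reads $\eta(T)\omega'-\eta(\omega')T=4\pi i$.

\begin{definition}
The {\it period coordinates} of a real pole with the data $(a,h)$ are
\[
\Phi=(I,\Theta),\qquad I=Z_T,\qquad \Theta=-Z_{\omega'}/(4\pi i).
\]
We put $\Phi=0$ for $a=h=0$, and write $\mathbf e=(0,1)$.
\end{definition}

By (\ref{eq:PF}), the field $\xi=\xi_{-T}$ satisfies
\[
\xi I=0,\qquad\xi\Theta=1,\qquad\xi p=T.
\]
Thus $I$ increases with $h$ for fixed $p$, and $\Theta$ increases with $p$ for
fixed $I$. The map $\Phi$ is homogeneous of weight $5$, and it is a local
diffeomorphism away from the origin. It therefore maps the half-plane $a\leq0$
bijectively onto a closed cone $\mathcal C$. By Lemma~\ref{Lem:period},
$\mathcal C$ meets the axis $I=0$ in the ray
\begin{equation}\label{eq:axis}
\Theta=\frac2{5C}\,p^{5/4}\geq0 .
\end{equation}
Since $-\mathbf e\notin\mathcal C$,
\begin{equation}\label{eq:cone}
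|\Phi+t\mathbf e|\geq(|\Phi|+t)/K\qquad\text{for }\Phi\in\mathcal C,\ t\geq0 .
\end{equation}
As functions of $\Phi$, $p$ and $T$ are homogeneous of degrees $4/5$ and $-1/5$.
They extend holomorphically to a complex conic neighbourhood of
$\mathcal C\setminus\{0\}$.

\begin{proposition}\label{Prop:translation}
If a real pole has period coordinates $\Phi$ with $|\Phi|$ large, then the next
real pole to the left has the coordinates $\Phi+\mathbf e+\rho(\Phi)$. The
function $\rho$ is holomorphic for large $|\Phi|$ in a complex conic
neighbourhood of $\mathcal C\setminus\{0\}$, and its derivatives of order $l$
are $O(|\Phi|^{-2-l})$.
\end{proposition}
\begin{proof}
Apply the scaling (\ref{eq:scaling}) with $\lambda^5=|\Phi|$. It brings the data
to a compact arc in $U$ and makes $\eps=1/|\Phi|$. For small $\eps$ the pole
$b_{-T}$ is real, and no pole lies between it and $0$. In period coordinates the
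flow of $\xi$ is a translation. So by Proposition~\ref{Prop:step}, $B_{-T}^\eps$
is the translation by $\eps\mathbf e$ up to $O(\eps^3)$, uniformly in a complex
neighbourhood of the arc. Scaling back gives $\rho=O(|\Phi|^{-2})$. The other
estimates follow from Cauchy's inequalities.
\end{proof}

Every real solution has a next pole to the left of any given one
\cite[Proposition~2.1]{JK}. Let $0\geq x_0>x_1>\ldots$ be consecutive real
poles, and let $\Phi_n=(I_n,\Theta_n)$ be their period coordinates. The zeroes
of $\tau$ are simple, so each $x_n$ is a real-analytic function of the data
$(x_0,h)$ of the first pole.

\begin{theorem}\label{Thm:uniform}
There is an absolute constant $K$ such that, for all real solutions and all
$n\geq0$,
\[
|\Phi_n-\Phi_0-n\mathbf e|\leq\frac K{1+|\Phi_0|}.
\]
Moreover, $L(x_n,x_{n+1})\to1$ for every real solution.
\end{theorem}
\begin{proof}
Put
\[
N=|\Phi_0|,\qquad E_n=\Phi_n-\Phi_0-n\mathbf e,\qquad
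\delta_n=\sum_{k<n}(N+k)^{-2}.
\]
Suppose first that $N\geq N_*$, where $N_*$ is a large constant. As long as
$|E_k|\leq1$, Inequality~(\ref{eq:cone}) gives $|\Phi_k|\geq(N+k)/K$, and
Proposition~\ref{Prop:translation} applies. By induction,
\begin{equation}\label{eq:En}
|E_n|\leq K\delta_n\leq2K/N .
\end{equation}
The data with $N\leq N_*$ form a compact set. On it the continuous functions
$x_n$ decrease to $-\infty$, and they do so uniformly by Dini's theorem. So
there is a fixed $n_*$ with $|\Phi_{n_*}|\geq N_*$ on this set, and we apply
(\ref{eq:En}) starting from $x_{n_*}$.

Finally, $\Phi_n/n\to\mathbf e$. By homogeneity and Lemma~\ref{Lem:period},
\[
x_n-x_{n+1}\sim T(\Phi_n)\sim2C|x_n|^{-1/4}.\qedhere
\]
\end{proof}

\section{Real Boundary Value Problems}\label{sect:real}
Fix $x_0\leq0$, and regard $p_n=|x_n|$, $n\geq1$, as a function of $I=I_0$. By
Lemma~\ref{Lem:period}, $I$ parametrizes all real solutions with a pole at
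$x_0$. In this section a dot denotes $d/dI$. We keep the notation $N$, $E_n$,
$\delta_n$ of the last proof.

\begin{proposition}\label{Prop:twist}
There are absolute constants $N_*$ and $K$ such that, for all $n\geq1$ and
$N\geq N_*$, the following holds. If $|I|\geq K/N$, then $\dot p_n$ has the sign
of $-I$. If $\dot p_n=0$, then $\ddot p_n<0$.
\end{proposition}
\begin{proof}
Let $g(\Phi)=\Theta_h/I_h$ be the slope of the curves $p=\mathrm{const}$ in the
cone $\mathcal C$. It is homogeneous of degree $0$, and
\[
dp=T\,(d\Theta-g\,dI).
\]
Equating the mixed derivatives of $p$ gives
$Tg_\Theta=-(\partial_I+g\,\partial_\Theta)T=-T_h/T$. Hence, by (\ref{eq:PF}),
\begin{equation}\label{eq:g}
g_\Theta=I\,m(\Phi),\qquad m=\frac{15}{|\Delta|T^2}>0 .
\end{equation}
The function $m$ is homogeneous of degree $-2$.

We have $\dot\Phi_0=(1,g(\Phi_0))=O(1)$ and $\ddot\Phi_0=O(1/N)$. Differentiate
the recurrence $\Phi_{k+1}=\Phi_k+\mathbf e+\rho(\Phi_k)$ twice. The first two
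derivatives of $\rho$ at $\Phi_k$ are $O((N+k)^{-3})$ and $O((N+k)^{-4})$. So
$\dot\Phi_k=O(1)$ and $\ddot\Phi_k=O(1/N)$ for all $k$, and summation gives
\begin{equation}\label{eq:Eder}
E_n=O(\delta_n),\qquad\dot E_n=O(\delta_n/N),\qquad\ddot E_n=O(\delta_n/N^2).
\end{equation}

Now $\dot p_n=T(\Phi_n)V_n$, where $V_n=\dot\Theta_n-g(\Phi_n)\dot I_n$. By
(\ref{eq:g}),
\begin{equation}\label{eq:V}
V_n=g(\Phi_0)-g(\Phi_0+n\mathbf e)+r_n=-I\,M_n+r_n,
\end{equation}
where
\begin{align*}
M_n&=\int_0^nm(\Phi_0+t\mathbf e)\,dt,\\
r_n&=g(\Phi_0+n\mathbf e)-g(\Phi_n)+\big(-g(\Phi_n),1\big)\cdot\dot E_n .
\end{align*}
Homogeneity, (\ref{eq:cone}) and (\ref{eq:Eder}) give
\begin{gather*}
\delta_n/K\leq M_n\leq K\delta_n,\qquad\dot M_n=O(\delta_n/N),\\
r_n=O(\delta_n/N),\qquad\dot r_n=O(\delta_n/N^2).
\end{gather*}
The first statement follows from (\ref{eq:V}). At a zero of $V_n$ we therefore
have $I=O(1/N)$, and so
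\[
\dot V_n=-M_n-I\dot M_n+\dot r_n=-M_n\big(1+O(N^{-2})\big)<0.\qedhere
\]
\end{proof}

\begin{definition}
For $b<x_0\leq0$ and $n\geq1$, let $\mathcal N_n(x_0,b)$ be the number of real
solutions with poles at $x_0$ and $b$ and with exactly $n-1$ poles in $(b,x_0)$.
\end{definition}

\begin{theorem}\label{Thm:real}
There are absolute constants $K$ and $R$ such that, for all $b<x_0\leq0$ and
$n\geq1$:\\
\indent $1$. If $n\leq L(x_0,b)$, then $\mathcal N_n=0$;\\
\indent $2$. If $n>L(x_0,b)+K/(1+|x_0|^{5/4})$, then $\mathcal N_n=2$;\\
\indent $3$. In all cases $\mathcal N_n\leq K$;\\
\indent $4$. If $x_0\leq-R$, there is a number $X_n(x_0)<x_0$ such that
$\mathcal N_n=0$ for $b<X_n(x_0)$, $\mathcal N_n=1$ for $b=X_n(x_0)$, and
$\mathcal N_n=2$ for $X_n(x_0)<b<x_0$.
\end{theorem}
\begin{proof}
We have to count the roots of the equation $p_n(I)=|b|$. The first statement
follows from Theorem~\ref{Thm:spacing}, since $L$ is additive. By
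Theorem~\ref{Thm:uniform} and the estimate $\nabla p=O(|\Phi|^{-1/5})$, we have
$p_n\to|x_0|$ as $I\to\pm\infty$ for each fixed $n$.

Choose $R$ so large that $x_0\leq-R$ implies $N\geq N_*$ for all $I$. For such
$x_0$, every critical point of $p_n$ is a strict local maximum by
Proposition~\ref{Prop:twist}. So there is exactly one, and the fourth statement
holds with $X_n=-\max p_n$. The function $p^{5/4}$ is homogeneous of degree $1$
in $\Phi$, so its gradient is bounded. For the solution with $I=0$,
Equation~(\ref{eq:axis}) and Theorem~\ref{Thm:uniform} therefore give
$L(x_0,x_n)=n+O(|x_0|^{-5/4})$. This proves the second statement for
$x_0\leq-R$.

Now let $-R\leq x_0\leq0$. Choose $h_0$ so large that $N\geq N_*$ and
$|I|\geq2K/N$ for $|h|\geq h_0$, with the constants of
Proposition~\ref{Prop:twist}. Then $p_n$ is strictly monotonic on each of the
rays $h\geq h_0$ and $h\leq-h_0$. On the segment $|h|\leq h_0$,
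Theorem~\ref{Thm:uniform} gives $\Phi_n=n\mathbf e+O(1)$. So the functions
\[
u_n(h)=\frac2{5C}\,p_n^{5/4}-n
\]
are bounded there, uniformly in $n$ and $x_0$. If $n-L(x_0,b)$ exceeds a
suitable constant, the equation $p_n=|b|$ has no root on the segment and one
root on each ray. This completes the proof of the second statement.

It remains to bound the number of zeroes of $du_n/dh$ on the segment. The
functions $u_n$ are holomorphic and uniformly bounded in a fixed complex
neighbourhood of it. For $n$ up to any fixed $n_*$ this follows from
compactness. For larger $n$ it follows from the induction that gave
(\ref{eq:En}). That induction applies equally to complex points close to
$\Phi_{n_*}$, because the estimate for $\rho$ holds in a complex conic
neighbourhood. At $h=h_0$,
\[
\frac{du_n}{dh}=\frac1{2C}\,p_n^{1/4}\,T(\Phi_n)\,V_n\,I_h .
\]
The factor $p_n^{1/4}T(\Phi_n)$ is bounded below, since $p_n\geq p_1\geq1/K$ and
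$\Phi_n=n\mathbf e+O(1)$. The factor $|V_n|$ is bounded below by (\ref{eq:V}),
since $\delta_n\geq N^{-2}$. Thus $|du_n/dh|\geq1/K$ at $h_0$. By Jensen's
formula the number of zeroes of $du_n/dh$ on the segment is bounded uniformly in
$n$ and $x_0$. The third statement follows.
\end{proof}

\begin{remark}
For $n=1$ the fourth statement is valid for all $x_0\leq0$, with $X_1=X$; this
is Theorem~7.1 of \cite{JK}. For $n\geq2$ our argument needs $|\Phi_0|$ to be
large, and we have not computed $R$ or $K$.
\end{remark}

\begin{conjecture}
The fourth statement of Theorem~{\rm\ref{Thm:real}} holds with $R=0$.
\end{conjecture}

\end{document}
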